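\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\largeVir}{\mathrm{sVir}_{lrg\ N=4}^{(1/2,\,a)}}
\newcommand{\smallVir}{\mathrm{sVir}_{sm\ N=4}^{(1/2)}}

\title{Branching rules for the $N=4$ superconformal algebras\\ from their operator products}
\author{Claude}
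\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the branching rules of Creutzig, Gaiotto and Linshaw for the simple small $N=4$ superconformal algebra at central charge $-9$ and the simple large $N=4$ superconformal algebra at central charge $-6$. One argument covers both algebras. A Vandermonde determinant bounds the multiplicities from above, and setting one current equal to a constant bounds them from below. No free field realization, deformation or tensor category is needed, and the parameter of the large algebra may be any non-rational number. We also recover the identification of its quantum Hamiltonian reductions with the affine vertex superalgebra of $\fosp(1|2)$ and with the $N=1$ superconformal algebra times a free fermion.
\end{abstract}

\section{Introduction}

Dualities of four-dimensional gauge theory predict vertex algebras with prescribed decompositions under an affine subalgebra \cite{CG}. For the gauge group $SU(2)$, one of them was identified in \cite{CGL} by means of the large $N=4$ superconformal algebra. The purpose of this note is to derive that identification directly from the operator product algebra.

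\subsection{Kernel vertex algebras}

Let $\rho_m$ be the irreducible $\fsl_2$-module of dimension $m+1$, and let $V_k(m)$ be the Weyl module induced from it at level $k$. Thus $V_k(0)=V_k(\fsl_2)$ is the universal affine vertex algebra. Suppose that $\kappa=k+2$ and $\kappa'=\ell+2$ are not rational and that $1/\kappa+1/\kappa'$ is a positive integer $n$. The prediction of \cite{CG} is that
\[
A^n[\fsl_2,\kappa]=\bigoplus_{m\ \mathrm{even}}V_k(m)\otimes V_\ell(m)
\]
is a simple vertex algebra. We are concerned with $n=2$, and parameterize the levels by
\begin{equation}\label{eq:levels}
k=-\frac{a^{-1}+3}{2},\qquad \ell=-\frac{a+3}{2},\qquad\text{so that}\qquad \frac1\kappa+\frac1{\kappa'}=2.
\end{equation}

\subsection{Results}

Let $\smallVir$ be the simple small $N=4$ superconformal algebra at $c=-9$. Let $\largeVir$ be the simple large $N=4$ superconformal algebra at $c=-6$, that is, the simple minimal $W$-algebra of $d(2,1;a)$ at level $1/2$. We prove the three main results of \cite{CGL}, with the hypothesis that $a$ be generic replaced by $a\in\CC\setminus\QQ$.
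\begin{enumerate}
\item (Theorem \ref{thm:small}) As an $SU(2)\times V_{-3/2}(\fsl_2)$-module,
\[
\smallVir\cong\bigoplus_{m=0}^\infty\rho_m\otimes V_{-3/2}(m).
\]
\item (Theorem \ref{thm:large}) As a $V_k(\fsl_2)\otimes V_\ell(\fsl_2)$-module,
\[
\largeVir\cong\bigoplus_{m=0}^\infty V_k(m)\otimes V_\ell(m).
\]
\item (Theorem \ref{thm:red}) The quantum Hamiltonian reduction of $\largeVir$ on the first factor is $V_\ell(\fosp(1|2))$. The reduction on both factors is the $N=1$ superconformal algebra of central charge $3/2+3(a+2+a^{-1})$ times a free fermion.
\end{enumerate}

The branching rules come from two observations. First, the Sugawara construction places the top level of the $m$-th summand in conformal weight
\[
\Delta_m=\frac{m(m+2)}2=\frac32+\frac52+\dots+\frac{2m+1}{2}.
\]
Modulo shorter products, a product of $m$ odd generators vanishes whenever two insertion points meet. It is therefore divisible by the Vandermonde determinant and cannot contribute below weight $\Delta_m$. This bounds the multiplicities from above. Second, the current $e$ is central in the subalgebra generated by itself and the other weight $1$ and weight $3/2$ generators that commute with it. Setting $e=-1$ there gives symplectic fermions in the small case and affine $\fosp(1|2)$ in the large case. These algebras are simple, and this forces every $m$ to occur.

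For the large algebra, the proof of the branching rule needs only the operator products and basic vertex algebra theory. For the small algebra we also quote the simplicity of Weyl modules at level $-3/2$. The standard facts used for the reductions are listed in Section \ref{sec:red}.

\subsection{Earlier work}

In \cite{CGL} the small case is proved by comparing two constructions: the free field realization of Adamovi\'c \cite{Ad}, and one built from a $W$-algebra of \cite{C} and a lattice. A uniqueness theorem for minimal $W$-algebras links the two. The large case is then deduced from the limit $a\to\infty$ of a deformable family, outside an unspecified countable set of parameters. A second proof of the small case is due to Adamovi\'c, Creutzig, Genra and Yang \cite{ACGY}. It uses screening operators, inverse Hamiltonian reduction and the Virasoro decomposition of the doublet algebra; see also \cite{CNS} for a geometric approach. Moriwaki \cite{M} constructs kernel vertex algebras from quantum groups and the Kazhdan--Lusztig equivalence. The works \cite{ACGY,CNS,M} treat larger families of algebras than we do.

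Several of our ingredients are borrowed. The conformal embeddings are due to Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e \cite{AKMPP1,AKMPP2}. Translating quadratic relations into the vanishing of polynomials on diagonals is the method of Feigin and Stoyanovsky \cite{FS}. The conformal weight argument in Lemma \ref{lem:weyl}, the observation that two odd generators become $\fosp(1|2)$ currents in the reduction, and the use of characters to identify the reductions are from \cite{CGL}. Symplectic fermions appear as the reduction of the small algebra in \cite{ACGY}; see also \cite{FRR}. What appears to be new is the pair of bounds itself. In particular, the substitution $e=-1$ is made before any branching rule is known, and without cohomology.

\section{The $N=4$ superconformal algebras}

Throughout, $\cA$ denotes either $\largeVir$ with $a\notin\QQ$ (the \emph{large case}) or $\smallVir$ (the \emph{small case}). We write $v(z)=\sum v_{(n)}z^{-n-1}$, and $v_n=v_{(n)}$ if $v$ has weight one. We recall the part of the structure that will be used. The operator products are those of \cite{KW}, normalized as in \cite{CGL}.

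In both cases $\cA$ is strongly generated by a Virasoro field $L$, by primary currents of weight $1$ spanning a Lie algebra $\fg$, and by four odd primary fields $G^{\pm\pm}$ of weight $3/2$. Let $U$ be the vector space with basis $G^{\pm\pm}$. For $J\in\fg$ and $u\in U$ we have $J_0u\in U$ and
\begin{equation}\label{eq:JG}
[J_n,u_{(r)}]=(J_0u)_{(n+r)}.
\end{equation}
The currents $e,h,f$ span a copy of $\fsl_2$ at level $k$, which acts on the second index of $G^{\pm\pm}$. A second copy $\fsl_2'$ acts on the first index, and $U\cong\rho_1\otimes\rho_1$. The eigenspace of $h_0$ in $U$ for the eigenvalue $1$ is
\[
U^+=\CC G^{++}\oplus\CC G^{-+}.
\]
It is the standard representation of $\fsl_2'$, and its fields commute with $e(z)$.

In the large case $\fg=\fsl_2\oplus\fsl_2'$, where $\fsl_2'$ is spanned by currents $e',h',f'$ of level $\ell$. The levels are given by \eqref{eq:levels}. Put $x=\frac{a+1}{\sqrt{2a}}G^{++}$ and $y=-\frac{a+1}{\sqrt{2a}}G^{-+}$. Then $e'_0y=x$, $f'_0x=y$ and
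\begin{equation}\label{eq:opelarge}
\begin{split}
x(z)x(w)&\sim\frac{(:e'e:)(w)}{z-w},\qquad y(z)y(w)\sim-\frac{(:f'e:)(w)}{z-w},\\
x(z)y(w)&\sim-\frac{\ell\,e(w)}{(z-w)^2}-\frac{(:h'e:+\,\ell\,\partial e)(w)}{2(z-w)}.
\end{split}
\end{equation}

In the small case $\fg=\fsl_2$ and $k=-3/2$. Here $\fsl_2'$ is the complexified Lie algebra of a group $SU(2)$ of automorphisms, which fixes $L$ and the currents. We set $\kappa=1/2$ and $1/\kappa'=0$, so that $1/\kappa+1/\kappa'=2$ still holds. With $x=G^{++}$ and $y=G^{-+}$,
\begin{equation}\label{eq:opesmall}
x(z)x(w)\sim0\sim y(z)y(w),\qquad x(z)y(w)\sim-\frac{e(w)}{(z-w)^2}-\frac{\partial e(w)}{2(z-w)}.
\end{equation}

\subsection{The affine subalgebra}

The first lemma is a case of the results of \cite{AKMPP1}. We include its proof.

\begin{lemma}\label{lem:conf}
In $\cA$, the field $L$ equals the Sugawara vector $L^{\fg}$.
\end{lemma}

\begin{proof}
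The central charge of $L^\fg$ is $3\dim(\fg)/3-6/\kappa-6/\kappa'=\dim\fg-12$, which is $-6$ in the large case and $-9$ in the small case. Hence $K=L-L^\fg$ is a Virasoro element of central charge zero that commutes with the currents. In particular $L_nK=0$ for $n>0$.

On $U$ the operator $L_0^\fg$ acts by $\frac34(1/\kappa+1/\kappa')=\frac32$, so $K_{(1)}u=0$ for $u\in U$. For $n\geq2$ we have $K_{(n)}u=0$, because $\cA$ has no vectors of weight $1/2$ or of negative weight. By skew-symmetry, $u_{(n)}K=0$ for all $n\geq1$.

So every weight-lowering mode of every generator kills $K$. The ideal generated by $K$ then lies in weights at least $2$, and it is zero because $\cA$ is simple.
\end{proof}

All Weyl modules at our levels are simple. For $\kappa\notin\QQ$ this is immediate: a singular vector of highest weight $j$ and depth $n>0$ in $V_k(m)$ would give $4\kappa n=j(j+2)-m(m+2)$. For $k=-3/2$ it is a known consequence of the Kac--Kazhdan determinant formula \cite[Section 3.1]{C}. Set
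\[
M_m=V_k(m)\otimes V_\ell(m)\quad\text{(large case)},\qquad M_m=V_{-3/2}(m)\quad\text{(small case)}.
\]

\begin{lemma}\label{lem:weyl}
There are finite-dimensional multiplicity spaces $N_m$, with $N_0=\CC$, such that $\cA=\bigoplus_{m\geq0}N_m\otimes M_m$ as a $\hg$-module. The top level of $M_m$ has conformal weight $\Delta_m$. Moreover,
\begin{equation}\label{eq:key}
u_{(n)}v\in M_0\qquad\text{for all }u,v\in U\text{ and }n\geq-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be a graded direct summand of the $\hg$-module $\cA$, and let $P$ be its lowest weight space. Writing $\vee$ for the contragredient, there are natural maps $\Ind P\to M\to(\Ind P^*)^\vee$. Their composite is the identity on $P$. It is injective because Weyl modules are simple, and then bijective by comparison of graded dimensions. So $\Ind P$ splits off from $M$. Repeating this shows that $\cA$ is a direct sum of Weyl modules.

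In the small case, Lemma \ref{lem:conf} shows that the top level of $V_{-3/2}(m)$ has weight $m(m+2)/4\kappa=\Delta_m$. In the large case, the top level of $V_k(m)\otimes V_\ell(j)$ has weight
\[
\frac{m(m+2)}{4\kappa}+\frac{j(j+2)}{4\kappa'}=\Delta_m+\frac{j(j+2)-m(m+2)}{4\kappa'},
\]
which is rational only for $j=m$. The weight spaces of $\cA$ are finite-dimensional, and the one of weight zero is $\CC\vac$. This gives the decomposition, with $M_0$ the affine subalgebra.

Finally, $\Delta_1=3/2$ and $\Delta_m\geq4$ for $m\geq2$. So every vector of integral weight at most $3$ lies in $M_0$. The vector $u_{(n)}v$ has weight $2-n$.
\end{proof}

In the small case each $N_m$ is an $SU(2)$-module, since $SU(2)$ commutes with $\hg$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
In the large case $\dim N_p\leq1$ for all $p$. In the small case $N_p$ is either $0$ or $\rho_p$.
\end{lemma}

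\begin{proof}
Let $\cF_p$ be the span of the vectors obtained from $\vac$ by applying, in any order, modes of currents and at most $p$ modes of elements of $U$. Put $\cF_{-1}=0$ and $\gr_p=\cF_p/\cF_{p-1}$. The $\cF_p$ are graded $\hg$-submodules and are stable under $\fsl_2'$. They are preserved by all modes of elements of $\cF_0=M_0$, and they exhaust $\cA$ by Lemma \ref{lem:conf}. By complete reducibility, $\cA\cong\bigoplus_p\gr_p$.

For $u_1,\dots,u_p\in U$ consider the series with coefficients in $\gr_p$
\[
\Phi=u_1(z_1)\cdots u_p(z_p)\vac\mod\cF_{p-1}.
\]
Let $Q_p$ be the span of the coefficients of all such series. By \eqref{eq:JG} we can move negative modes of currents to the left and the other modes of currents to the right. Therefore $\gr_p=Q_p+\hg_{<0}\gr_p$, and $Q_p$ maps onto the top level of every summand of $\gr_p$.

By \eqref{eq:key}, the anticommutator of two modes of elements of $U$ is a sum of modes of elements of $M_0$. So $\Phi$ is antisymmetric under permutations of the pairs $(u_i,z_i)$. It contains no negative powers of $z_p$, hence none of any $z_i$, and so it is a power series. It vanishes at $z_{p-1}=z_p=z$, because
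\[
:u_{p-1}(z)u_p(z):\vac=e^{z\partial}\big((u_{p-1})_{(-1)}u_p\big)\in\cF_0[[z]],
\]
again by \eqref{eq:key}. By antisymmetry it vanishes on every diagonal $z_i=z_j$. Each homogeneous part of $\Phi$ is thus divisible by the Vandermonde determinant:
\begin{equation}\label{eq:vdm}
\Phi=\phi(u_1,\dots,u_p)\prod_{i<j}(z_i-z_j)+\text{terms of higher degree}.
\end{equation}
Here $\phi$ is multilinear, symmetric, and equivariant for $\fsl_2\oplus\fsl_2'$.

The coefficients in degree $d$ have conformal weight $3p/2+d$. So the conformal weights in $Q_p$ are at least $3p/2+\binom p2=\Delta_p$. On the other hand, the eigenvalues of $h_0$ on $Q_p$ are at most $p$. If $M_m$ is a summand of $\gr_p$, it follows that $\Delta_m\geq\Delta_p$ and $m\leq p$, that is, $m=p$. Hence $\gr_p\cong N_p\otimes M_p$, and by \eqref{eq:vdm} the map $\phi$ sends the symmetric power $S^p(U)$ onto the top level of this module.

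Now take the eigenspaces of $h_0$ for the eigenvalue $p$. On the left we get $S^p(U^+)$, which is the irreducible $\fsl_2'$-module $\rho_p$. On the right we get $N_p\otimes\rho_p$ in the large case and $N_p$ in the small case. Being a quotient of $\rho_p$, this is $0$ or $\rho_p$.
\end{proof}

\subsection{Setting $e=-1$}

Let $B\subset\cA$ be the vertex subalgebra generated by $e,x,y$ and, in the large case, $e',h',f'$. The field $e(z)$ commutes with all these generators. Hence
\[
I=(e_{-1}+1)B+\sum_{n\geq2}e_{-n}B
\]
is stable under $\partial$ and under all modes of $B$. It is the ideal of $B$ generated by $e+\vac$.

\begin{lemma}\label{lem:quot}
In the large case $B/I$ is the universal affine vertex superalgebra $V_\ell(\fosp(1|2))$, and this algebra is simple. In the small case $B/I$ is the symplectic fermion algebra on $x,y$.
\end{lemma}

\begin{proof}
We first show that $B/I\neq0$. By the Poincar\'e--Birkhoff--Witt theorem, $M_0$ is a free module over $R=\CC[e_{-1},e_{-2},\dots]$ with $\vac$ as part of a basis. Since $M_0$ is a direct summand of $\cA$, there is an $R$-linear map $\cA\to R$ with $\vac\mapsto1$. Compose it with the evaluation $e_{-1}\mapsto-1$ and $e_{-n}\mapsto0$ for $n\geq2$. The resulting functional kills $I$ but not $\vac$.

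In $B/I$ we have $e=-\vac$ and $\partial e=0$. In the small case \eqref{eq:opesmall} becomes the symplectic fermion relation $x(z)y(w)\sim(z-w)^{-2}$. The vertex algebra defined by these relations is the Fock module of a Clifford algebra, so it is simple and equals its nonzero quotient $B/I$.

In the large case \eqref{eq:opelarge} becomes
\begin{equation}\label{eq:osp}
x(z)x(w)\sim-\frac{e'(w)}{z-w},\qquad y(z)y(w)\sim\frac{f'(w)}{z-w},\qquad x(z)y(w)\sim\frac{\ell}{(z-w)^2}+\frac{h'(w)}{2(z-w)}.
\end{equation}
Together with the action of $e',h',f'$, these are the defining relations of $V_\ell(\fosp(1|2))$. It remains to see that this algebra is simple. The lowest weight space of a nonzero proper ideal has some weight $n>0$. It is a finite-dimensional $\fosp(1|2)$-module killed by the positive modes. On an irreducible submodule of highest weight $j\in\ZZ_{\geq0}$, the Sugawara formula gives $n=j(j+1)/(4\ell+6)$. This is impossible for $\ell\notin\QQ$.
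\end{proof}

\subsection{The small $N=4$ superconformal algebra at central charge $-9$}

\begin{theo}\label{thm:small}
There is an isomorphism of $SU(2)\times V_{-3/2}(\fsl_2)$-modules
\[
\smallVir\cong\bigoplus_{m=0}^\infty\rho_m\otimes V_{-3/2}(m).
\]
\end{theo}

\begin{proof}
The group $SU(2)$ preserves $B$ and $I$. By Lemma \ref{lem:quot}, $B/I$ is the exterior algebra on the modes $x_{-n},y_{-n}$ with $n\geq1$. In it, $x_{-m}\cdots x_{-1}\vac$ is a nonzero highest weight vector generating a copy of $\rho_m$. So $\rho_m$ occurs in the $SU(2)$-module $\cA$. By Lemma \ref{lem:upper}, this is possible only if $N_m\cong\rho_m$.
\end{proof}

\subsection{The large $N=4$ superconformal algebra at central charge $-6$}

\begin{theo}\label{thm:large}
For every $a\in\CC\setminus\QQ$ there is an isomorphism of modules over the affine subalgebra
\[
\largeVir\cong\bigoplus_{m=0}^\infty V_{-(a^{-1}+3)/2}(m)\otimes V_{-(a+3)/2}(m).
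\]
\end{theo}

\begin{proof}
By Lemma \ref{lem:upper} it suffices to show that $N_m\neq0$. As a module for the primed currents, $\cA$ is a direct sum of copies of the simple modules $V_\ell(j)$ with $N_j\neq0$. The same then holds for its subquotient $E=B/I$. Let $\overline E$ be the quotient of $E$ by the images of the negative modes of $e',h',f'$. It is a direct sum of copies of the $\rho_j$ with $N_j\neq0$.

By Lemma \ref{lem:quot} we have $E=V_\ell(\fosp(1|2))$. So, by the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in distinct modes $x_{-n},y_{-n}$ with $n\geq1$ form a basis of $\overline E$. In degree $1+2+\dots+m$ the largest eigenvalue of $h'_0$ is $m$, attained by $x_{-m}\cdots x_{-1}\vac$. Hence $\rho_m$ occurs in $\overline E$, and $N_m\neq0$.
\end{proof}

\begin{corol}
For $a\notin\QQ$, the even part of $\largeVir$ is a simple vertex algebra whose underlying module is $A^2[\fsl_2,\kappa]$.
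\end{corol}

\begin{proof}
The even vectors are those of integral weight, and $\Delta_m\in\ZZ$ exactly when $m$ is even. The even part of a simple vertex superalgebra is simple.
\end{proof}

\subsection{Quantum Hamiltonian reductions}\label{sec:red}

We stay in the large case. For a $V_k(\fsl_2)$-module $M$, let $H(M)$ be the cohomology of $M$ tensored with a pair of fermionic ghosts $\mathsf b,\mathsf c$. The differential $d$ is the zero mode of $\mathsf b(z)(e(z)+1)$, so that $d\,\mathsf c=e+\vac$. On $M\otimes\vac$ the reduced conformal weight is $L_0-h_0/2$. Define $H'$ in the same way using $e'$, and set
\[
W(a)=H\big(\largeVir\big),\qquad X(a)=H'(W(a)).
\]
Write $\dim_q$ for the graded dimension and $(q)_\infty=\prod_{n\geq1}(1-q^n)$. We use the following standard facts.
\begin{enumerate}
\item[(a)] Let $\kappa\notin\QQ$. The cohomology $H(V_k(m))$ is concentrated in degree zero. For $m=0$ it is the Virasoro vertex algebra of central charge $13-6\kappa-6/\kappa$. In general it is a module for this algebra, with
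\[
\dim_qH(V_k(m))=q^{\frac{m(m+2)}{4\kappa}-\frac m2}\,\frac{1-q^{m+1}}{(q)_\infty}.
\]
See \cite[Chapter 15]{FBZ} and \cite[Theorem 2.1 and Section 4]{AF}.
\item[(b)] A vertex operator superalgebra containing a free fermion $\psi$ of weight $1/2$ is the tensor product of the algebra $F(1)$ generated by $\psi$ and its commutant \cite{GS}.
\item[(c)] The universal $N=1$ superconformal algebra $\mathrm{sVir}_{N=1,c}$ is simple if $c$ is not of the form $\frac{15}2-3(t+t^{-1})$ with $t\in\QQ_{>0}$ \cite{GK}.
\end{enumerate}
We also use two specializations of the Jacobi triple product:
\[
\sum_{m\geq0}q^{m(m+1)/2}=(q)_\infty\prod_{n\geq1}(1+q^n)^2,\qquad \sum_{m\in\ZZ}q^{m^2/2}=(q)_\infty\prod_{n\geq1}(1+q^{n-1/2})^2.
\]

\begin{theo}\label{thm:red}
For every $a\in\CC\setminus\QQ$ there are isomorphisms of vertex superalgebras
\[
W(a)\cong V_{-(a+3)/2}(\fosp(1|2)),\qquad X(a)\cong\mathrm{sVir}_{N=1,c}\otimes F(1),\qquad c=\tfrac32+3(a+2+a^{-1}).
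\]
\end{theo}

\begin{proof}
\emph{The first reduction.} Theorem \ref{thm:large} gives $W(a)=\bigoplus_mH(V_k(m))\otimes V_\ell(m)$. The $m$-th summand starts in weight $\Delta_m-m/2=m(m+1)/2$. By (a), and since the sum telescopes,
\[
\dim_qW(a)=\sum_{m\geq0}\frac{(m+1)q^{m(m+1)/2}(1-q^{m+1})}{(q)_\infty^4}=\sum_{m\geq0}\frac{q^{m(m+1)/2}}{(q)_\infty^4}=\prod_{n\geq1}\frac{(1+q^n)^2}{(1-q^n)^3}.
\]
This is the graded dimension of $V_\ell(\fosp(1|2))$.

The elements of $B$ commute with $e$, so they are cocycles, and $e+\vac$ is a coboundary. We obtain a homomorphism $V_\ell(\fosp(1|2))=B/I\to W(a)$. It preserves weights, because $x$ and $y$ have reduced weight $1$. It is injective by the simplicity in Lemma \ref{lem:quot}, and hence bijective.

\emph{The second reduction.} We have $X(a)=\bigoplus_mH(V_k(m))\otimes H'(V_\ell(m))$. Let $T$ and $T'$ be the Virasoro elements of the two factors. The conformal vector $T+T'$ has central charge $14-6(\kappa+\kappa')=c+\frac12$, and the $m$-th summand starts in weight $\Delta_m-m=m^2/2$. Expanding the square and shifting indices gives
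\[
\sum_{m\geq0}q^{m^2/2}(1-q^{m+1})^2=(1-q^{1/2})\sum_{m\in\ZZ}q^{m^2/2}.
\]
Therefore
\[
\dim_qX(a)=\prod_{n\geq1}(1+q^{n-1/2})\prod_{n\geq2}\frac{1+q^{n-1/2}}{1-q^n}.
\]

The field $x$ commutes with $e'$, so it defines a class $\psi\in X(a)$, of weight $1/2$. Since $e'=-\vac$ in cohomology, \eqref{eq:osp} gives $\psi(z)\psi(w)\sim(z-w)^{-1}$. By (b), $X(a)=F(1)\otimes C$, where the commutant $C$ has a conformal vector $L^C$ of central charge $c$ and
\begin{equation}\label{eq:dimC}
\dim_qC=\prod_{n\geq2}\frac{1+q^{n-1/2}}{1-q^n}=\dim_q\mathrm{sVir}_{N=1,c}=1+q^{3/2}+q^2+\cdots.
\end{equation}

We now find the supercurrent. The vector $\psi$ spans the top level of the summand $m=1$, so $T_0\psi=\eta\psi$ with $\eta=\frac3{4\kappa}-\frac12\notin\QQ$. Put
\[
\sigma=T_{-1}\psi,\qquad\tau=\sigma-2\eta\,\partial\psi.
\]
The commutator formula reads $[T_0,\psi_{(n)}]=\sigma_{(n+1)}+\eta\,\psi_{(n)}$. Applied to $\psi$ with $n=0$, it gives $\sigma_{(1)}\psi=-2\eta\vac$. Skew-symmetry then gives $\psi_{(1)}\sigma=2\eta\vac$. Applied to $\sigma$ with $n=1$, and using $T_0\sigma=(\eta+1)\sigma$, it gives $\sigma_{(2)}\sigma=-2\eta(2\eta+1)\vac$.

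It follows that $\psi_{(1)}\tau=0$. Also $\psi_{(0)}\tau=0$, since $X(a)$ has no vectors of weight $1$. So $\tau\in C$, and
\[
\tau_{(2)}\tau=\sigma_{(2)}\tau=\sigma_{(2)}\sigma-4\eta\,\sigma_{(1)}\psi=\alpha\vac,\qquad\alpha=2\eta(2\eta-1)\neq0.
\]
In particular $\tau\neq0$, and so $L^C\neq0$. By \eqref{eq:dimC}, the field $\tau$ is primary, $\tau_{(1)}\tau=0$, and $\tau_{(0)}\tau=\beta L^C$ for some $\beta\in\CC$. Applying $L^C_2$ to the last equation gives $\beta c=3\alpha$, so $\beta\neq0$. After rescaling $\tau$ so that $\beta=2$, we have
\[
\tau(z)\tau(w)\sim\frac{2c/3}{(z-w)^3}+\frac{2L^C(w)}{z-w}.
\]
Thus there is a weight-preserving homomorphism $\mathrm{sVir}_{N=1,c}\to C$. Since $c=\frac{15}2+3(a+a^{-1})$ and $a\notin\QQ$, it is injective by (c). By \eqref{eq:dimC} it is bijective.
\end{proof}

\begin{thebibliography}{AKMPP2}

\bibitem[Ad]{Ad} D. Adamovi\'c, \emph{A realization of certain modules for the $N=4$ superconformal algebra and the affine Lie algebra $A_2^{(1)}$}, Transform. Groups 21 (2016); arXiv:1407.1527.

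\bibitem[ACGY]{ACGY} D. Adamovi\'c, T. Creutzig, N. Genra and J. Yang, \emph{The vertex algebras $\mathcal R^{(p)}$ and $\mathcal V^{(p)}$}, Comm. Math. Phys. 383 (2021), 1207--1241; arXiv:2001.08048.

\bibitem[AKMPP1]{AKMPP1} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v{s}e, \emph{Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: structural results}, J. Algebra 500 (2018); arXiv:1602.04687.

\bibitem[AKMPP2]{AKMPP2} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v{s}e, \emph{Conformal embeddings of affine vertex algebras in minimal $W$-algebras II: decompositions}, Jpn. J. Math. 12 (2017), 261--315; arXiv:1604.00893.

\bibitem[AF]{AF} T. Arakawa and E. Frenkel, \emph{Quantum Langlands duality of representations of $\mathcal W$-algebras}, Compos. Math. 155 (2019); arXiv:1807.01536.

\bibitem[C]{C} T. Creutzig, \emph{W-algebras for Argyres--Douglas theories}, Eur. J. Math. 3 (2017); arXiv:1701.05926.

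\bibitem[CG]{CG} T. Creutzig and D. Gaiotto, \emph{Vertex algebras for S-duality}, Comm. Math. Phys. 379 (2020).

\bibitem[CGL]{CGL} T. Creutzig, D. Gaiotto and A. R. Linshaw, \emph{S-duality for the large $N=4$ superconformal algebra}, Comm. Math. Phys. 374 (2020); arXiv:1804.09821.

\bibitem[CNS]{CNS} T. Creutzig, S. Nakatsuka and S. Sugimoto, \emph{Quasi-lisse extension of affine $\fsl_2$ \`a la Feigin--Tipunin}, arXiv:2306.13568.

\bibitem[FRR]{FRR} Z. Fehily, C. Raymond and D. Ridout, \emph{The principal W-algebra of $\mathfrak{psl}_{2|2}$}, SIGMA 22 (2026), 030.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[FBZ]{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, second edition, Amer. Math. Soc., 2004.

\bibitem[GS]{GS} P. Goddard and A. Schwimmer, \emph{Factoring out free fermions and superconformal algebras}, Phys. Lett. B 214 (1988), 209--214.

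\bibitem[GK]{GK} M. Gorelik and V. Kac, \emph{On simplicity of vacuum modules}, Adv. Math. 211 (2007), 621--677.

\bibitem[KW]{KW} V. G. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.

\bibitem[M]{M} Y. Moriwaki, \emph{Quantum coordinate ring in WZW model and affine vertex algebra extensions}, Selecta Math. 28 (2022); arXiv:2111.11357.

\end{thebibliography}

\end{document}
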